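\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\O{{\mathcal O}}
\newcommand\E{{\mathcal E}}
\newcommand\oo{{\mathfrak o}}
\newcommand\git{/\!\!/}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\ev{\operatorname{ev}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\proj{\operatorname{Proj}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Quotients of complete intersections]{Surface singularities
which are not quotients of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

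\begin{abstract}
We construct a Gorenstein normal surface singularity with integral
homology sphere link which is not the quotient of any complete
intersection by a finite group, or even by a reductive group. So the
universal abelian cover conjecture of Neumann and Wahl cannot be
repaired by allowing other Galois covers, ramified or not. The
obstruction is arithmetic: all deformations of the singularity remember
$\sqrt[3]2$, which lies in no cyclotomic field.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles whether normal surface singularities are always
quotients of complete intersections. We use the phrase in a wide sense.
A germ $(X,o)$ will be called a \emph{quotient of a complete
intersection} if either
\begin{itemize}
\item $(X,o)=(Y,o)/G$, where $G$ is a finite group acting on a complete
intersection germ $(Y,o)$, or
\item $(X,o)$ is isomorphic to a germ of $Y\git G=\spec\C[Y]^G$, where
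$G$ is a reductive group acting on an affine local complete
intersection $Y$.
\end{itemize}
The scheme $Y$ need not be normal or reduced, $G$ need not be
connected, and there is no restriction on stabilizers.

\begin{question}\label{q:main}
Is every normal surface singularity a quotient of a complete
intersection? Is this true at least for $\Q$-Gorenstein singularities
whose link is a rational homology sphere?
\end{question}

The question comes from the program of Neumann and Wahl, surveyed in
\cite{wahl-survey}, of describing a singularity by a few equations
together with a group action. Neumann \cite{neumann} found such a
description for weighted homogeneous singularities with rational
homology sphere link. In \cite{nw-cusps} Neumann and Wahl found one for
quotient-cusps, and conjectured that the universal abelian cover is a
complete intersection for every singularity as in the second part of the
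question. This led to the theory of splice quotients
\cite{nw-splice,nw-end}, and to Okuma's proof \cite{okuma} of the
conjecture for rational and minimally elliptic singularities.

The conjecture itself was disproved by Luengo-Velasco,
Melle-Hern\'andez and N\'emethi \cite{lmn}, and Stevens \cite{stevens}
gave equations for counterexamples. This does not answer Question
\ref{q:main}. Those results concern one particular cover, whereas a
typical link has infinitely many finite Galois covers, and there are
many more if branching along curves is permitted. The closest earlier
result known to us is Anderson's \cite{anderson}: there is a cusp
singularity with no complete intersection among its Galois covers
branched only at the singular point. There the link is a torus bundle
over the circle, and all its covers can be listed.

We show that both parts of the question have a negative answer.

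\begin{theorem}\label{th:exists}
There is a Gorenstein normal surface singularity, with integral
homology sphere link, which is not a quotient of a complete
intersection.
\end{theorem}

The examples are explicit, and are built from the following data. Put
$N=2048$ and $\lambda=\sqrt[3]2\in\mathbb R$, and let $A$ be a large
integer. For $0\le j<N$ let $\epsilon_j$ be $+1$ or $-1$ according as
the sum of the binary digits of $j$ is even or odd, and put
\[
\alpha_j=1+(A+j)N!,\qquad
\mu_j=\begin{cases}\epsilon_j&\text{if }j<N/2,\\
\lambda\epsilon_j&\text{if }j\ge N/2,\end{cases}
\qquad t_j=\mu_j\alpha_j .
\]
The $\alpha_j$ are pairwise coprime and the $t_j$ are distinct. Let
$P=\prod\alpha_j$, and consider the Brieskorn complete intersection
\[
B=\C[u,v,y_0,\dots,y_{N-1}]\big/\bigl(y_j^{\alpha_j}-(u-t_jv)\bigr)_{0\le j<N}.
\]
Its expansion along the curve $v=0$,
\[
u=z^P,\qquad v=z^Ps,\qquad y_j=z^{P/\alpha_j}(1-t_js)^{1/\alpha_j},
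\]
embeds $B$ in $\C[[s]][z]$ as a graded subring, where $\deg z=1$ and
$\deg s=0$. We pinch this curve to a cuspidal edge by setting
\[
\oo=\C[[s^2,s^5]],\qquad R=B\cap\oo[z].
\]
Theorem \ref{th:exists} is a consequence of the next statement.

\begin{theorem}\label{th:main}
Suppose $A$ is sufficiently large.
\begin{enumerate}
\item If the complete local ring of $(X,o)$ has a filtration with
associated graded ring $R$, then $(X,o)$ is not a quotient of a
complete intersection.
\item There is such an $(X,o)$ which is normal and Gorenstein and whose
link is an integral homology sphere.
\end{enumerate}
\end{theorem}

The proof makes no attempt to list covers. If $X=Y/G$, then $Y$ is the
zero set of an equivariant map $f$ between two representations of $G$.
A field automorphism $\sigma$ fixing the roots of unity does not change
these representations, so the equations $(1-\tau)f+\tau f^\sigma$ join
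$X$ to its conjugate $X^\sigma$ in a flat family. But we shall see that
$R$ has no deformations of weight $\le0$, because it contains a great
many monomials in the $y_j$. It follows that every deformation of $X$
retains a singular point from which $\lambda$ can be read off. Since
$\sigma$ can move $\lambda$, this leads to a contradiction.

The same method applies to more familiar singularities, if one does not
insist on a homology sphere link.

\begin{theorem}\label{th:cone}
The cone over a very general canonical curve of genus $g\ge24$ is not
the quotient of a normal complete intersection germ by a finite group.
\end{theorem}

Some of our tools are borrowed. The use of negative weights to control
deformations goes back to Schlessinger \cite{schlessinger} and Pinkham
\cite{pinkham}. Jelisiejew \cite{jelisiejew} used their absence to make
finite schemes remember prescribed geometry, and Farkas, Pandharipande
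and Sammartano \cite{fps} combined this with the birational geometry of
$\mathcal M_g$. Smoothing a cuspidal edge in high weight is the way
Stevens \cite{stevens} produced homology sphere links.

The group action is essential to our argument. We do not know whether
these singularities have non-Galois covers by complete intersections.

After a review of background, we compute the deformations of $R$ in
Section \ref{sec:ring} and prove part (1) of Theorem \ref{th:main} in
Section \ref{sec:proof}. Section \ref{sec:cones} treats cones, and the
last section constructs the singularity of part (2).

\section{Review of filtered rings and quotients}

Throughout, $k$ is an algebraically closed field of characteristic zero,
and $T=k[[\tau]]$ is a power series ring in finitely many variables
$\tau_i$. Filtrations $\O=F^0\supset F^1\supset\cdots$ are
multiplicative and complete, with $\gr\O$ finitely generated and
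$\gr_0\O=k$. Thus a \emph{filtered ring} is a quotient
$\O=k[[x_1,\dots,x_e]]/I$, filtered by giving positive weights to the
variables. A series has \emph{weight $\ge d$} if all its terms do. If
$\gr\O=k[x]/\bar I$, then $T^1(\gr\O)$ is the graded module
$\Hom(\bar I,\gr\O)$ modulo the homomorphisms induced by vector fields.

The following is a version of the principle used in
\cite{schlessinger,pinkham,jelisiejew}. We give a proof because our
graded ring will have non-isolated singularities.

\begin{lemma}\label{le:persist}
Let $\O$ be a filtered ring with $T^1(\gr\O)_\nu=0$ for all $\nu<0$, and
let $\O_T$ be a complete local flat $T$-algebra with $\O_T/(\tau)=\O$.
Then one can write $\O_T=T[[x]]/\mathcal I$ in such a way that, for the
weight filtration, $\gr\O_T$ is a flat graded deformation of $\gr\O$.
If also $T^1(\gr\O)_0=0$, then $\gr\O_T\cong\gr\O\otimes_kT$.
\end{lemma}

\begin{proof}
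Choose $g_i\in I$ whose initial forms $\bar g_i$, of weights $d_i$,
generate $\bar I$. Choose a graded complement $\Delta$ to $\bar I$ in
$k[x]$, and let $\Delta_T\subset T[[x]]$ consist of the series whose
homogeneous parts lie in $\Delta\otimes T$. For any lifts of the $x_i$
to $\O_T$, the map $\Delta_T\to\O_T$ is bijective, by flatness.

If $g_i^+\in T[[x]]$ are lifts of the $g_i$ of weight $\ge d_i$, then
repeated division writes any series of weight $\ge d$ as
$\sum b_ig_i^++\varrho$, with $b_i$ of weight $\ge d-d_i$ and
$\varrho\in\Delta_T$ of weight $\ge d$. So it suffices to find
coordinates in which such lifts can be taken in $\mathcal I$, for then
$\gr\O_T\cong\Delta\otimes T$ as a $T$-module.

Suppose inductively that $\mathcal I$ contains lifts $G_i=g_i^++h_i$,
where $h_i\equiv0$ modulo $(\tau)^n$ and $h_i$ has weight $\ge d_i+\nu$,
for some $n\ge1$ and $\nu<0$. We compute modulo $(\tau)^{n+1}$. Let
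$\bar h_i$ be the part of $h_i$ of weight $d_i+\nu$. Given a homogeneous
relation $\sum a_i\bar g_i=0$ of weight $d$, divide to get
$\sum a_ig_i^+=\sum b_ig_i^++\varrho$. Modulo $(\tau)$ the left side has
weight $>d$, so we may take $b_i$ of weight $>d-d_i$ modulo $(\tau)$.
The series
\[
\varrho+\sum(a_i-b_i)h_i=\sum(a_i-b_i)G_i
\]
lies in $\mathcal I$, so its representative in $\Delta_T$ is zero. In
weight $d+\nu$ this says that $\sum a_i\bar h_i\equiv0$ modulo $\bar I$.
Hence $\bar g_i\mapsto\bar h_i$ defines an element of
$\Hom(\bar I,\gr\O)_\nu\otimes(\tau)^n/(\tau)^{n+1}$.

By hypothesis this element is induced by a vector field of weight $\nu$.
Changing coordinates by this vector field, and adding to the $G_i$
suitable combinations of themselves with coefficients in $(\tau)^n$, we
remove the $\bar h_i$ and create no terms of lower weight. After
finitely many such steps we can increase $n$. The process converges
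$(\tau)$-adically. The last assertion holds because $T^1_0$ is the
tangent space to graded deformations.
\end{proof}

We turn to quotients. For a representation $V$ of a reductive group $G$
over $k$, let $\hat Q$ be the completion of $Q=k[V]^G$ at the origin,
and put $S_V=k[V]\otimes_Q\hat Q$. If $G$ is finite then $S_V=k[[V]]$.
We shall use two standard facts.
\begin{itemize}
\item A finitely generated equivariant $S_V$-module which vanishes at the
origin is zero. Indeed, taking invariants is exact and $\hat Q$ is
local, so every proper $G$-stable ideal vanishes at the origin.
\item (Luna's slice theorem \cite{luna}.) Let $p\in V$ have closed orbit.
Its stabilizer $H$ is reductive. If $V_p$ is an $H$-stable complement to
the tangent space of the orbit, then the base change of $V$ to the
completion of $V\git G$ at the image of $p$ is
$G\times^H\spec S_{V_p}$. In particular, restriction to the slice is an
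exact equivalence on equivariant modules, and preserves invariants.
\end{itemize}

Let $W$ be a second representation, and $f\colon W\to S_V$ an
equivariant linear map which takes a basis of $W$ to a regular sequence
in the maximal ideal of $k[[V]]$. We call $(G,V,W,f)$ a
\emph{presentation} of the complete local ring
\[
\O(f)=\bigl(S_V/f(W)S_V\bigr)^G .
\]

\begin{lemma}\label{le:presentation}
If $(X,o)$ is a quotient of a complete intersection, then its complete
local ring has a presentation.
\end{lemma}

\begin{proof}
If $G$ is finite and acts on a germ $Y$, embed the germ equivariantly in
its Zariski tangent space. In the reductive case, embed $Y$
equivariantly in a representation, and pass to the slice at the closed
orbit over $o$. In both cases we obtain, after renaming the group and
the representation, $\hat\O_{X,o}=(S_V/I)^G$, where $I$ is a $G$-stable
ideal which is a complete intersection at the origin. Let $\mathfrak m$
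be the ideal of the origin, and $W\subset I$ a $G$-stable complement to
$\mathfrak mI$. Then $W$ generates $I$ by the first fact above.
\end{proof}

\section{The ring $R$ and its deformations}\label{sec:ring}

The aim of this section is the following computation.

\begin{proposition}\label{prop:rigid}
If $A$ is sufficiently large, then $T^1(R)_\nu=0$ for all $\nu\le0$.
\end{proposition}

We begin with the monomials in $R$. A power series lies in $\oo$ if and
only if it has no terms $s$ and $s^3$, and a series with constant term
$1$ lies in $\oo$ if and only if its logarithm does. So, for rational
numbers $e_j$,
\begin{equation}\label{eq:unit}
\prod(1-t_js)^{e_j}\in\oo\quad\Longleftrightarrow\quad
\sum e_jt_j=\sum e_jt_j^3=0 .
\end{equation}
Thus $y^r=\prod y_j^{r_j}$ lies in $R$ if and only if
$\sum r_j\mu_j=\sum r_j\mu_j^3\alpha_j^2=0$.

The \emph{halves} of the index set are $\{j<N/2\}$ and $\{j\ge N/2\}$.
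Each is the union of $64$ \emph{blocks} $\{16b,\dots,16b+15\}$. Since
$\sum_{j<16}\epsilon_jx^j=(1-x)(1-x^2)(1-x^4)(1-x^8)$, we have
Prouhet's identity: $\sum\epsilon_j\phi(j)=0$, summed over any block,
for every polynomial $\phi$ of degree $\le3$. As $\alpha_j$ is linear in
$j$, this shows that
\begin{equation}\label{eq:gor}
\prod y_j^{\alpha_j-1}\in R .
\end{equation}

Let $\Lambda\subset\Z^N$ be the lattice defined by
\[
\sum_{j<N/2}\epsilon_jr_j=\sum_{j\ge N/2}\epsilon_jr_j=
\sum_j\mu_j^3\,j\,r_j=\sum_j\mu_j^3\,j^2r_j=0 .
\]
These four equations have integer coefficients which do not depend on
$A$. If $r\in\Lambda$ and $r\ge0$, then $y^r\in R$. The characteristic
vector of every block is in $\Lambda$. There is an integer $M\ge1$,
independent of $A$, with the following two properties.
\begin{enumerate}
\item[(a)] For each union $I$ of blocks, $\Lambda\cap\Z^I$ is generated
by vectors with entries in $[0,M]$.
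\item[(b)] For each index $i$, and each block in the same half not
containing $i$, there is an $r\in\Lambda$ with $r_i=1$ whose other
entries lie in $[0,M]$ and vanish outside that block.
\end{enumerate}
For (b), note that by Lagrange interpolation the value at $i$ of a
quadratic polynomial is a fixed integer combination of its values at
three consecutive integers. In both statements the entries can be made
non-negative by adding characteristic vectors of blocks, and there are
only finitely many cases. From now on we assume $A\ge\max(2N,2M)$. Then
\begin{equation}\label{eq:size}
\alpha_j\ge2M\quad\text{and}\quad|t_j|\le2|t_i|\quad\text{for all }i,j.
\end{equation}

Let $U$ be the complement of the vertex in $\spec R$. We call the curve
$v=0$ in $U$ the \emph{edge}.

\begin{lemma}\label{le:gor}
$R$ is a finitely generated domain with normalization $B$. Off the edge,
$U$ equals the smooth surface $\spec B[1/v]$, and along the edge it is
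\'etale over $\spec\C[u,v^2,v^5]$. Moreover $R$ is Gorenstein, with
$\omega_R=R(a)$, where
\[
a=P\Bigl(2+\sum(1-1/\alpha_j)\Bigr).
\]
\end{lemma}

\begin{proof}
$R$ contains $v^4B$, and it contains $\C[u,v^2]$, over which $B$ is
finite. Since the $\alpha_j$ are coprime, $B[1/u]/(v)=\C[z^{\pm1}]$.
So the completions of $B[1/u]$ and $R[1/u]$ along $v=0$ are
$\C[z^{\pm1}][[s]]$ and $\C[z^{\pm1}][[s^2,s^5]]$. This gives the first
two sentences. As $u$ is not a zero divisor on $B/R$, the ring $R$ is
Cohen--Macaulay. The form
\[
du\wedge dv\Big/\Bigl(v^4\prod y_j^{\alpha_j-1}\Bigr)
\]
has degree $-a$ and generates $\omega_U$ off the edge. It also does so
along the edge, since $du\wedge dv/v^4$ generates the dualizing module
of $\C[u,v^2,v^5]$ and the monomial \eqref{eq:gor} is a unit there.
\end{proof}

Every integer $\ell$ has a unique expression
\[
\ell=P\Bigl(m+\sum\rho_j/\alpha_j\Bigr),\qquad m,\rho_j\in\Z,\quad
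0\le\rho_j<\alpha_j .
\]
Put $t=u/v=1/s$. Since $B$ is free over $\C[u,v]$ on the monomials
$y^\rho$, the elements of $B_\ell$ are the $h=y^\rho v^mh(t)$, where
$h(t)$ is a polynomial of degree $\le m$. The expansion of $h$ is
$z^\ell\tilde h$, where
\[
\tilde h=\chi\,s^mh(1/s),\qquad\chi=\prod(1-t_js)^{\rho_j/\alpha_j}.
\]
With $e_j=(\alpha_j-1-\rho_j)/\alpha_j\ge0$ we have
\begin{equation}\label{eq:excess}
(\ell-a)/P=m-2-\sum e_j .
\end{equation}
So $m=2$ if $\ell=a$, and $m\ge3$ if $\ell>a$.

\begin{lemma}\label{le:base}
Let $\ell\ge a$. Then $R_\ell$ contains elements $h_0$ and $h_2$ such
that $\tilde h_0$ and $\tilde h_2$ have orders $0$ and $2$. If the
polynomials $h(t)$, $h\in R_\ell$, have a common zero $t_*$, then
$t-t_*$ is one of these polynomials, and $t_*$ is none of the $t_j$.
\end{lemma}

\begin{proof}
If $\ell=a$ then $\chi\in\oo$, so $R_\ell$ contains the polynomials
$t^2$ and $1$, and the lemma follows. If $m\ge3$, then $\tilde h$ can be
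prescribed arbitrarily modulo $s^4$ for $h\in B_\ell$, which gives $h_0$
and $h_2$. If $m\ge4$, then $R_\ell$ contains the polynomial $1$.

There remains $m=3$, when $h_2(t)$ is linear. Suppose $t_i$ is a common
zero, and put $\psi=(1-t_is)\chi$. Up to scalars, $\tilde h_2=s^2\psi$
and $\tilde h_0=(1+b_1s+b_2s^2)\psi$. Both are in $\oo$. The first shows
that $\psi$ has no term $s$. The second then shows that $b_1=0$ and that
$\psi$ has no term $s^3$. So $\psi\in\oo$, and \eqref{eq:unit} and
\eqref{eq:gor} give
\[
t_i=\sum e_jt_j,\qquad t_i^3=\sum e_jt_j^3 .
\]
It follows that
\[
\sum_je_j(t_j-t_i)^2(2+t_j/t_i)=2t_i^2\Bigl(\sum_je_j-1\Bigr).
\]
The left side is non-negative by \eqref{eq:size}, and the right side is
negative by \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Since $R$ is reduced, $T^1(R)=\operatorname{Ext}^1(\Omega_R,R)$. By
local duality $T^1(R)_{a-\ell}$ is therefore dual to $\Gamma/\Gamma'$,
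where $\Gamma=H^0(U,\Omega_R)_\ell$ and $\Gamma'$ is the image of
$(\Omega_R)_\ell$. We fix $\ell\ge a$ and show that $\Gamma'=\Gamma$.

Off the edge, a form $\omega\in\Gamma$ can be written
\[
\omega=y^\rho v^m\bigl(p(t)\,dv/v+q(t)\,dt\bigr).
\]
Since $\alpha_j\,dy_j/y_j=dv/v+dt/(t-t_j)$, the function $p$ is a
polynomial, and $q$ is a rational function whose only finite poles are
simple ones at points $t_j$ with $\rho_j>0$. For these $j$, let
$\res_j\omega$ be the residue of $q\,dt$ at $t_j$. Along the edge,
$z^{-\ell}\omega$ has an \emph{expansion} in
\[
\E=\oo\,du/u\oplus\Omega_\oo ,
\]
where $\Omega_\oo$ is the module of continuous differentials. Modulo
torsion this expansion is
\begin{equation}\label{eq:expansion}
\chi\,s^m\bigl(p\,du/u+(p-q/s)\,ds/s\bigr).
\end{equation}
We give $\E$ weights by letting $s$ have weight $1$ and $du/u$ weight
$0$. With $x=s^2$ and $w=s^5$, the torsion of $\E$ has basis
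$x^i(5w\,dx-2x\,dw)$, $0\le i\le3$, so it lies in weights $\le13$.

Suppose $r\in\Lambda$ is non-negative and $y^r$ divides $h\in R_\ell$ in
$B$. Then $h/y^r\in R$, because $y^r$ is a unit along the edge. So
\begin{equation}\label{eq:forms}
h\,\frac{dy^r}{y^r}\in\Gamma',\qquad\text{and for this form}\quad
q=h(t)\sum_j\frac{r_j}{\alpha_j(t-t_j)} .
\end{equation}

\emph{The case $m\ge19$.} Given $i$ with $\rho_i>0$, let $r$ be the
characteristic vector of its block, and let $h(t)$ be the product of the
$t-t_j$ over the other $15$ indices of the block. Then $h\in v^4B\subset
R$, and the form \eqref{eq:forms} has a non-zero residue at $t_i$ and
nowhere else. So we need only consider forms $\omega$ without residues.
By Lemma \ref{le:gor} these are sections of the pullback $\mathcal G$ to
$U$ of the differentials of $\C[u,v^2,v^5]$. There is an exact sequence
\[
0\to\O_U(-10P)\to\O_U(-P)\oplus\O_U(-2P)\oplus\O_U(-5P)\to\mathcal G\to0 .
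\]
The group $H^1(U,\O_U)_{\ell-10P}$ is dual to $R_{a-\ell+10P}$. This is
zero, because the role of $m$ for this degree is played by $12-m<0$.
Hence $\omega\in R\,du+R\,d(v^2)+R\,d(v^5)$.

\emph{The case $m\le18$.} An index with $\rho_j<M$ has $e_j\ge1/2$, so
by \eqref{eq:excess} there are at most $32$ such indices. Let $I$ be the
union of the blocks which contain none of them. Each of the four values
$\mu=\pm1,\pm\lambda$ is taken by $\mu_j$ for at least $256$ indices
$j\in I$.

Let $\xi$ be a linear functional on $\Gamma$ which vanishes on
$\Gamma'$. We must show that $\xi=0$. Consider expressions
\begin{equation}\label{eq:xi}
\xi=\sum_{\rho_j>0}c_j\res_j+\eta+\kappa\ev,
\end{equation}
where $c_j,\kappa\in\C$, where $\eta$ is a functional on $\E$ vanishing
on all elements of weight greater than some $D$, and where
$\ev\omega=q(t_*)$. The last term is omitted if there is no common zero
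$t_*$. By \eqref{eq:expansion}, a form without residues whose expansion
has weight $>18$ has $p=q=0$. It is then a torsion form of weight $>18$,
so it is zero. Therefore $\xi$ has an expression \eqref{eq:xi} with
$D=18$ and $\kappa=0$.

For any expression \eqref{eq:xi} and any $h\in R_\ell$, define
\[
\pi_h(t)=\eta(\tilde h\,du/u)-
\sum_{i\ge2,\ i\ne3}\frac{t^i}{i}\,\eta\bigl(\tilde h\,d(s^i)\bigr).
\]
This is a polynomial of degree $\le D$ with no terms $t$ and $t^3$.
Apply $\xi$ to the form \eqref{eq:forms}, which is killed by $\ev$.
Since the terms $s$ and $s^3$ cancel in
$\sum(r_j/\alpha_j)\log(1-t_js)$, we obtain
\begin{equation}\label{eq:relation}
\sum_j\frac{r_j}{\alpha_j}\bigl(c_jh(t_j)+\pi_h(t_j)\bigr)=0
\qquad\text{for }r\in\Lambda\text{ with }0\le r\le\rho .
\end{equation}
By (a) this holds for all $r\in\Lambda\cap\Z^I$. So on $I$ the
coefficients of the $r_j$ are a linear combination of those in the four
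equations of $\Lambda$. After multiplication by $\alpha_j$ this reads
\begin{equation}\label{eq:interpolate}
c_jh(t_j)=-\pi_h(t_j)+\beta t_j+\delta\mu_jt_j^2+\gamma t_j^3
\qquad(j\in I).
\end{equation}
Here $\gamma$ and $\delta$ depend only on $h$, while $\beta$ depends on
$h$ and on the half containing $j$.

We first use this with $D=18$ to interpolate the $c_j$ by a rational
function. For $\mu_j=\mu$, the right side of \eqref{eq:interpolate} is
the value at $t_j$ of a polynomial $\Pi_{h,\mu}$ of degree $\le18$. For
$h,h'\in R_\ell$ the polynomial $h'\Pi_{h,\mu}-h\Pi_{h',\mu}$ has degree
$\le36$ and at least $256$ zeros. Hence
$\theta_\mu=\Pi_{h,\mu}(t)/h(t)$ is independent of $h\ne0$. Now
$(\theta_\mu-\theta_{\mu'})h$ is a combination of $t$ and $t^2$ for
every $h$. If $\theta_\mu\ne\theta_{\mu'}$, this makes $h_2/h_0$ a
rational function of degree $\le1$, although it has a double zero at
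infinity. So the four $\theta_\mu$ are a single function $\theta$. By
Lemma \ref{le:base}, $\theta$ has at worst a simple pole at $t_*$ and a
pole of order $\le18$ at infinity, and $c_j=\theta(t_j)$ for $j\in I$.

The residue theorem for $\theta q\,dt$ gives
\[
\sum_{\rho_j>0}\theta(t_j)\res_j\omega=
-\Res_\infty(\theta q\,dt)-\Res_{t_*}(\theta\,dt)\ev\omega .
\]
By \eqref{eq:expansion}, the residue at infinity is given by a
functional on $\E$ which vanishes in weights $>36$. So $\xi$ has a new
expression \eqref{eq:xi}, with $D=36$, in which $c_j=0$ for all $j\in I$.

We apply \eqref{eq:interpolate} to the new expression. It gives
$\pi_h=\beta t+\delta\mu t^2+\gamma t^3$ identically, for both $\mu=1$
and $\mu=-1$. Hence $\delta=0$, and then $\pi_h=0$ since it has no terms
$t$ and $t^3$. That is, $\eta$ kills $\tilde h\,du/u$ and
$\tilde h\,d\oo$ for all $h\in R_\ell$.

This forces $\eta$ to vanish on $\Gamma$. Indeed, contraction with the
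Euler vector field shows that the coefficient of $du/u$ in the expansion
of any $\omega\in\Gamma$ is $\tilde h$ for some $h\in R_\ell$. Also,
$x'=\tilde h_2/\tilde h_0$ and $w$ generate the maximal ideal of $\oo$,
and by the Poincar\'e lemma every formal $1$-form on the $(x',w)$-plane
can be written $d\phi_1+x'd\phi_2$. Thus
$\Omega_\oo=\tilde h_0\,d\oo+\tilde h_2\,d\oo$.

Next let $i\notin I$ have $\rho_i>0$. Take $r$ as in (b), using a block
contained in $I$. Then \eqref{eq:relation} gives $c_ih(t_i)=0$ for all
$h$, so $c_i=0$ by Lemma \ref{le:base}. We are left with
$\xi=\kappa\ev$. If $t_*$ exists, the element $h\in R_\ell$ with
$h(t)=t-t_*$ has $\ev(dh)=1$, so $\kappa=0$. Hence $\xi=0$.
\end{proof}

\section{Proof of part (1) of Theorem \ref{th:main}}\label{sec:proof}

We first study an arbitrary filtered ring $\O$ over $k$ which has
$T^1(\gr\O)_{<0}=0$ and has a presentation $(G,V,W,f)$. By a
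\emph{perturbation} of $f$ we mean $f_\tau=f+\sum\tau_if_i$, where the
$f_i\colon W\to S_V$ are any equivariant linear maps. Let $K$ be an
algebraic closure of the fraction field of $T=k[[\tau]]$.

\begin{lemma}\label{le:move}
For each perturbation there is a point $p\in V(K)$, with closed orbit
and with $f_\tau(p)=0$, such that the complete local ring $\O_K$ of
$\{f_\tau=0\}\git G$ at the image of $p$ has the following properties.
\begin{enumerate}
\item It is filtered, and $\gr\O_K$ is the fiber over $K$ of a flat
graded deformation of $\gr\O$ over $T$.
\item It has a presentation over $K$ whose group is the stabilizer of
$p$.
\end{enumerate}
If $p$ is fixed by $G$, then its coordinates lie in the maximal ideal of
$T$.
\end{lemma}

\begin{proof}
Let $Q_T=\hat Q[[\tau]]$ and $S_T=k[V]\otimes_QQ_T$. At the origin, the
components of $f_\tau$ followed by the $\tau_i$ form a regular sequence
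in $S_T$. Koszul homology is equivariant, so its vanishing at the origin
implies its vanishing everywhere. Thus the Koszul complex of $f_\tau$ is
acyclic, and $\tau$ is a regular sequence on $S_T/(f_\tau)$ and on its
direct summand $\O_T=(S_T/(f_\tau))^G$. So $\O_T$ is a flat deformation
of $\O$, and we may filter it by Lemma \ref{le:persist}.

The local homomorphism $Q_T\to\O_T\to\O_T/F^1=T$ defines a $K$-point of
$V\git G$. Take $p$ in the closed orbit over it, and let $\hat Q_p$ be
the completion of $Q\otimes K$ there. This is a flat $Q_T$-algebra, and
\[
\O_K=\O_T\otimes_{Q_T}\hat Q_p=\varprojlim\,(\O_T/F^\ell)\otimes_TK .
\]
This proves (1), and $f_\tau(p)=0$ because $\O_K\ne0$. The Koszul
complex stays acyclic after base change to $\hat Q_p$ and restriction to
Luna's slice at $p$, which proves (2). Finally, the coordinates of a
fixed $p$ are the images in $T$ of the invariant linear forms on $V$.
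\end{proof}

Call the presentation \emph{centered} if every point $p$ obtained in
this way, for every perturbation, is fixed by $G$. If a presentation is
not centered, the lemma replaces it by a presentation of some $\O_K$
whose group has smaller dimension, or the same dimension and fewer
components. So finitely many replacements lead to a centered
presentation.

The \emph{fixed locus} of a presentation is
$\spec k[[V^G]]/(f(W^G))$. Restriction of functions to $V^G$ makes it a
closed subscheme of $\spec\O$.

\begin{lemma}\label{le:centered}
The fixed locus of a centered presentation is smooth. If it is a point,
then $p=0$ for every perturbation which vanishes at the origin of $V$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_d$ be a basis of $W^G$. Perturb $f$ by subtracting the
constant $\tau_i$ from $f(w_i)$. The resulting point $p(\tau)\in V^G$ is
given by power series with $p(0)=0$ and $f(w_i)(p(\tau))=\tau_i$.
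Differentiating at $\tau=0$ shows that the $f(w_i)$ have independent
linear parts on $V^G$, which is the first assertion. If the fixed locus
is a point, the $f(w_i)$ are coordinates on $V^G$. The second assertion
is then the uniqueness in the implicit function theorem.
\end{proof}

For an automorphism $\sigma$ of $k$, a superscript $\sigma$ denotes base
change along $\sigma$.

\begin{lemma}\label{le:conjugate}
If $\sigma$ fixes all roots of unity, then $\O^\sigma$ has a
presentation $(G,V,W,f')$ with the same $G$, $V$ and $W$. If $f$ is
centered with fixed locus a point, then so is $f'$.
\end{lemma}

\begin{proof}
For finite $G$ the characters of $V$ and $W$ are fixed by $\sigma$. So
$V^\sigma\cong V$ and $W^\sigma\cong W$, and we obtain $f'$ by
transporting $f^\sigma$ along these isomorphisms.

In general, choose a pinning of the identity component $G^\circ$, with
maximal torus $\mathbb T$. The stabilizer of the pinning meets every
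component of $G$. Any linear algebraic group over $k$ has a finite
subgroup meeting all its components \cite[Lemme 5.11]{borel-serre}, so
some finite subgroup $G_1$ preserves the pinning and meets every
component of $G$. Then $\tilde G=G^\circ\rtimes G_1$ maps onto $G$, and
the pinning defines $\tilde G$ over $\Q$, with $\mathbb T$ split and
$G_1$ constant. A representation of $\tilde G$ is determined by the
action of $\mathbb T\rtimes G_1$ on its space of highest weight vectors.
This action is in turn determined by its character on the dense subgroup
$\mathbb T_{\rm tors}\rtimes G_1$. The elements of this subgroup have
finite order and are fixed by $\sigma$. So again $V^\sigma\cong V$ and
$W^\sigma\cong W$, as representations of $\tilde G$, and we transport
$f^\sigma$ as before. Invariants, orbits and equivariant maps are the
same for $G$ and $\tilde G$, so both assertions follow.
\end{proof}

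\begin{proposition}\label{prop:line}
Suppose $f$ is centered with fixed locus a point, and let $\sigma$ and
$f'$ be as above. Then, over some algebraically closed field
$L\supset k(\tau)$, the ring $\O\bigl((1-\tau)f+\tau f'\bigr)$ has two
filtrations. Their graded rings are the fibers over $L$ of flat graded
deformations of $\gr\O$ over $k[[\tau]]$, and of $(\gr\O)^\sigma$ over
$k[[1-\tau]]$.
\end{proposition}

\begin{proof}
The map $(1-\tau)f+\tau f'$ vanishes at the origin. It is a perturbation
of $f$ with parameter $\tau$, and of $f'$ with parameter $1-\tau$. Apply
Lemma \ref{le:move} in both ways. By Lemma \ref{le:centered} we have
$p=0$ both times. Now embed the two fields $K$ in one algebraically
closed field $L$ over $k(\tau)$.
\end{proof}

We return to the ring $R$, which is defined over $\Q(\sqrt[3]2)$. Each
cube root $\lambda$ of $2$ in $k$ embeds this field in $k$, and we write
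$R(\lambda)$ for the resulting $k$-algebra. Lemma \ref{le:gor} and
Proposition \ref{prop:rigid} hold for $R(\lambda)$ by base change. Say
that a filtered ring $\O$ has \emph{type $\lambda$} if
$\gr\O\cong R(\lambda)$.

Such an $\O$ is a domain. We recall the structure of its filtered
blow-up $X'=\proj\bigoplus_{\ell\ge0}F^\ell$ (see \cite{tomari-watanabe}).
The exceptional curve is $E=\proj R(\lambda)$, the projective $t$-line
with a cusp at $t=\infty$, and $F^\ell$ consists of the functions which
vanish to order $\ge\ell$ along $E$. The extended Rees algebra has a
non-zero-divisor $\vartheta$ of degree $-1$ with quotient $R(\lambda)$,
and $X'$ is the quotient by $\mathbb G_m$ of an open subset of its
spectrum. So at a point of $E$, the surface $X'$ is the quotient of a
slice by the stabilizer of the corresponding orbit in $U$. This
stabilizer is trivial except at the points $t_j$, so $E$ is Cartier
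away from them, and $X'$ is smooth along $E$ away from them and
$\infty$. At $t_j$ the stabilizer is cyclic of order $\alpha_j$, and it
acts faithfully on each of the coordinates $\vartheta$ and $y_j$ of the
slice. There $X'$ has a cyclic quotient singularity of order $\alpha_j$,
the curve $E$ is the image of an axis, and $\alpha_jE$ is Cartier.

\begin{lemma}\label{le:type}
If $\O$ has type $\lambda$, then $\spec\O$ contains no smooth curve, and
$\lambda$ is determined by the $k$-algebra $\O$ without its filtration.
\end{lemma}

\begin{proof}
Lift a non-constant arc $\O\to k[[\zeta]]$ to $X'$. Where it meets $E$,
the divisor $\alpha E$ is Cartier for some $\alpha\le\alpha_{N-1}$. So
elements of $F^\ell$ have order $\ge\ell/\alpha_{N-1}$ on the arc. All
positive degrees in $B$ are at least $P/\alpha_{N-1}>\alpha_{N-1}$.
Hence no function has order $1$ on the arc.

Now suppose that a second filtration $F'$ has type $\lambda'$, with
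exceptional curve $E'$. Normalize $X'$ and pass to a good resolution,
using the minimal chain at each $t_j$. The curve $E$ meets $N$ chains
with self-intersections $\le-2$. So it survives, with valency $\ge N$,
in the minimal good resolution of the normalization of $\spec\O$. The
same holds for $E'$. Thus $E'$ appears with valency $\ge N$ in every
good resolution, and so its center on $X'$ is none of the points $t_j$.
Therefore $E$ is Cartier at this center, which gives
$F^\ell\subset F'^\ell$ for all $\ell$. The colengths are equal, so
$F=F'$.

We obtain a graded isomorphism $R(\lambda)\cong R(\lambda')$. It induces
an automorphism of the projective $t$-line which fixes the cusp
$\infty$, and which matches the two points with stabilizer of order
$\alpha_j$, for each $j$. The points $t_0$ and $t_1$ do not depend on
$\lambda$, so the automorphism is the identity. Taking $j=N/2$ gives
$\lambda=\lambda'$.
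\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{th:main}]
Suppose $(X,o)$ is a quotient of a complete intersection. By Lemma
\ref{le:presentation}, some ring of type $\lambda$ has a presentation.
By Proposition \ref{prop:rigid}, Lemma \ref{le:move} applies to it, and
each ring $\O_K$ is again of type $\lambda$. So, over some algebraically
closed field $k$, a ring $\O$ of type $\lambda$ has a centered
presentation. The fixed locus is smooth by Lemma \ref{le:centered}, and
hence it is a point by Lemma \ref{le:type}.

The extension $\Q(\lambda)/\Q$ is not Galois, so $\lambda$ lies in no
cyclotomic field. Choose an automorphism $\sigma$ of $k$ which fixes the
roots of unity and moves $\lambda$. Then $\O^\sigma$ has type
$\sigma(\lambda)$. Since $R(\lambda)$ and $R(\sigma(\lambda))$ have only
trivial graded deformations, Proposition \ref{prop:line} gives one ring
with filtrations of both types. This contradicts Lemma \ref{le:type}.
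\end{proof}

\section{Other examples, cones over curves}\label{sec:cones}

A cone contains smooth curves, so the fixed locus needs a separate
argument. This is where Theorem \ref{th:cone} uses normality.

\begin{proof}[Proof of Theorem \ref{th:cone}]
Call a curve $C$ of genus $g$ over $k$ \emph{generic} if its moduli
point lies in no proper subvariety of $\mathcal M_g$ defined over
$\overline\Q$. The Wahl map of such a curve is surjective \cite{chm}, so
its canonical ring has $T^1_{<0}=0$ \cite{wahl-jacobian}. Consider the
complete local rings $\O$ whose tangent cone is the canonical cone over
a generic curve, filtered by powers of the maximal ideal. If such an
$\O$ has a presentation, then each $\O_K$ of Lemma \ref{le:move} is a
ring of the same kind. Indeed, $\gr\O_K$ is Cohen--Macaulay and
generated in degree $1$, and it defines a smooth curve of genus $g$ and
degree $2g-2$ spanning $\mathbb P^{g-1}$, which specializes to $C$.

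Suppose one of these rings has a presentation with $G$ finite and
$Y=\spec S_V/(f)$ normal. Among all such rings and presentations, over
all fields $k$, choose one with $|G|$ minimal and then with $\dim V$
minimal. Deformations of $Y$ have isolated singularities, so the
presentation is centered. Moreover $G$ acts faithfully on $Y$, and $V$
is the tangent space of $Y$. The fixed locus is smooth and $\spec\O$ is
not, so the fixed locus is a point or a curve.

If it is a point, apply Proposition \ref{prop:line} with an automorphism
$\sigma$ of $k/\overline\Q$ such that $C^\sigma\not\cong C$. The tangent
cone of $\O((1-\tau)f+\tau f')$ is defined over $k(\tau)$. It is the
cone over a curve which specializes to $C$ at $\tau=0$ and to $C^\sigma$
at $\tau=1$. So a rational curve passes through a generic point of
$\mathcal M_g$. This is impossible, since $\mathcal M_g$ is of general
type for $g\ge24$ \cite{harris-mumford,eisenbud-harris}.

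If it is a curve, then $G$ acts faithfully on the normal line at its
generic point, so $G$ is cyclic. Write $V=V^G\oplus V'$, and let $z$ be
a coordinate on the line $V^G$. Since $f$ has no linear terms, the proof
of Lemma \ref{le:centered} shows that $W^G=0$. Let
$J(z)\colon W\to V'^*$ be the part of $f$ which is linear on $V'$. It is
generically injective, because $Y$ is generically smooth along $V^G$.

Perturb $f$ to $f+\tau$, where $\tau$ is the general element of
$\Hom_G(W,V'^*)$. The point $p$ is $(z(\tau),0)$, and the linear part of
the equations there is $\Phi=J(z(\tau))+\tau$. Each partial derivative
$\partial\Phi/\partial\tau_i$ maps $\Ker\Phi$ into the image of $\Phi$.
It follows that $\Hom_G(\Ker\Phi,\Coker\Phi)$ is spanned by the class of
$J'(z(\tau))$. But $\Ker\Phi$ is isomorphic to a subrepresentation of
$\Coker\Phi$, because $W$ embeds in $V'^*$. As $G$ is abelian, either
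$\Ker\Phi=0$, or $\Ker\Phi$ is a line and the class of $J'(z(\tau))$ is
non-zero.

In the first case the perturbed surface is smooth at $p$. In the second
it is a hypersurface whose quadratic part is $z-z(\tau)$ times a
non-zero linear form in the other two variables, plus a quadratic form
in those variables. This has rank $\ge2$, so the singularity is of type
$A_n$. In both cases $\O_K$ is a quotient singularity. This is absurd,
since its blow-up has an exceptional curve of genus $g$.
\end{proof}

\section{The explicit singularity and its link}

It remains to prove part (2) of Theorem \ref{th:main}. We smooth the
edge of $\spec R$ in high weight. Fix an integer $n>a$ prime to $10$.
The ring $\C((s))[[z]]$ contains the two subrings
\[
\mathcal A_1=\prod_{\ell\ge0}B[1/v]_\ell,\qquad
\mathcal A_2=\C[[x,w,z]]/(w^2-x^5-z^n).
\]
The first is embedded by the expansion of the Introduction, and the
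second by
\[
x=s^2,\qquad w=s^5(1+z^ns^{-10})^{1/2}.
\]
Put $\O=\mathcal A_1\cap\mathcal A_2$, and filter it by the order in
$z$. Both subrings are closed, so $\O$ is complete.

\begin{lemma}
$\gr\O=R$.
\end{lemma}

\begin{proof}
Since $\mathcal A_2/(z)=\oo$, the initial form of an element of order
$\ell$ lies in $B[1/v]_\ell\cap z^\ell\oo=R_\ell$. Conversely, let
$h\in R_\ell$. Put $h_1=h\in\mathcal A_1$, and choose
$h_2\in\mathcal A_2$ congruent to $h$ modulo $z^{\ell+n}$. Every degree
$i>a$ has $m\ge3$, so
\[
B[1/v]_i+z^i\oo=z^i\bigl(\chi s^m\C[1/s]+\oo\bigr)=z^i\C((s)).
\]
We can therefore correct $h_1$ and $h_2$ in each degree $i\ge\ell+n$ in
turn, so that they agree in the limit.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{th:main}]
Since $\gr\O$ is Gorenstein of dimension $2$, so is $\O$. We described
the filtered blow-up $X'$ in Section \ref{sec:proof}, except at the cusp
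of $E$. Its local ring there consists of the fractions $h/h'$, with
$h,h'\in F^\ell$ and with the class of $h'$ in $R_\ell$ not vanishing at
the cusp. Such an $h'$ is $z^\ell$ times a unit of $\mathcal A_2$. So
the complete local ring of $X'$ at the cusp maps to $\mathcal A_2$. The
map takes a local equation of $E$ to $z$ times a unit, and modulo these
elements it is the identity of $\oo$. Hence it is an isomorphism.

Thus $X'$ has only isolated singular points, all of them on $E$. It
follows that $\O$ has an isolated singularity, so it is normal. By
Artin's algebraization of isolated singularities
\cite[Theorem 3.8]{artin}, it is the complete local ring of a normal
Gorenstein surface singularity $(X,o)$.

The singular points of $X'$ are the $N$ cyclic quotient singularities of
orders $\alpha_j$ and the Brieskorn singularity $w^2=x^5+z^n$. The link
of the latter is an integral homology sphere, since $2$, $5$ and $n$ are
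pairwise coprime. The curve $E$ is rational and locally irreducible, so
the exceptional divisor of a good resolution is a tree of rational
curves. The restriction of $\O_{X'}(-PE)$ to $E$ is $\O_E(P)$, which has
degree $1$, so $E^2=-1/P$. The determinant of the intersection matrix is
the product of $E^2$ with the determinants at the singular points of
$X'$. Its absolute value is therefore
\[
\frac1P\cdot\prod\alpha_j\cdot1=1,
\]
and the link of $(X,o)$ is an integral homology sphere.
\end{proof}

\end{document}
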